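# A short proof of Uchiyama's local limit theorems for random walks killed on a finite set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a random walk on $\mathbb Z$ attracted to a stable law of index $1<\alpha<2$ and killed on a finite set. Uchiyama found the asymptotics of its lifetime distribution and of its transition probability, uniformly in the natural space–time range. We give a short proof. The hard case has been that of a limit with one-sided jumps, where two terms compete. We obtain both terms from one application of dominated convergence to the resolvent. A single argument then covers every skewness, every finite set and every period, without ladder variables or Fourier inversion in time. Uchiyama's tunnelling theorem follows by enlarging the killing set.

## 1. Results

### 1.1 Setting

Let $S$ be an irreducible random walk on $\mathbb Z$ with step $X$, and let $P_x$ be its law when $S_0=x$. Put $p^n(x)=P_0(S_n=x)$, $p=p^1$ and $\phi(\theta)=Ee^{i\theta X}$. Assume that, as $\theta\to0$,
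$$1-\phi(\theta)\sim\Psi(\theta)L(1/|\theta|),\qquad \Psi(\theta)=c_\circ|\theta|^\alpha e^{i\,\mathrm{sgn}(\theta)\pi\gamma/2},\tag{1}$$
where $1<\alpha<2$, $|\gamma|\le2-\alpha$, $c_\circ>0$ and $L$ is slowly varying. Choose $b_n\to\infty$ with $nL(b_n)\sim b_n^\alpha$, and write
$$\beta=1/\alpha,\qquad \rho_n=b_n/n,\qquad x_n=x/b_n .$$
The setting of [U18] is $L\equiv1$, $b_n=n^{1/\alpha}$.

Replacing $S$ by $-S$ if necessary, we assume $\gamma\ge0$. We call the case $\gamma=2-\alpha$ *one-sided* and the others *two-sided*.

Let $\nu$ be the period, so that $X\in d+\nu\mathbb Z$ with $\gcd(d,\nu)=1$. A triple $(n,x,y)$ is *admissible* if $y-x\equiv nd \pmod\nu$.

**The limit.** Let $Y$ be the stable process with $Ee^{i\theta Y_t}=e^{-t\Psi(\theta)}$, and let $\mathfrak p_t$ be the density of $Y_t$. Let $T_\xi$ be the hitting time of $0$ by $\xi+Y$, with $T_0=0$. For $\xi\ne0$, let $t\mapsto\mathfrak f_t(\xi)$ be its continuous density. The process killed at $0$ has transition density
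$$\mathfrak q_t(\xi,\eta)=\mathfrak p_t(\eta-\xi)-E[\mathfrak p_{t-T_\xi}(\eta);\,T_\xi<t].\tag{2}$$
We omit the subscript when $t=1$. Put
$$\kappa=\frac{(1-\beta)\sin\pi\beta}{\pi\,\mathfrak p(0)} .$$

**The killed walk.** Let $a(x)=\sum_{n\ge0}[p^n(0)-p^n(-x)]$ be the potential kernel [S, §28]. For a finite nonempty set $A$, let $\sigma_A=\inf\{n\ge1:S_n\in A\}$ and
$$q_n^A(x,y)=P_x(S_n=y,\ \sigma_A\ge n),\qquad f_n^A(x)=P_x(n\le\sigma_A<n+\nu),\qquad f_n=f_n^{\{0\}}(0),$$
$$g_A(x,y)=\sum_{n\ge0}P_x(S_n=y,\ \sigma_A>n),\qquad u_A(x)=\lim_{|y|\to\infty}g_A(x,y).$$
Thus $q_n^A(x,y)$ is the killed transition probability if $y\notin A$, and the joint law of the hitting time and place if $y\in A$.

In the one-sided case put
$$v_A(x)=(x-E_xS_{\sigma_A})_+,\qquad K(\eta)=\lim_{\xi\downarrow0}\mathfrak q(\xi,\eta)/\xi .$$
In the two-sided case put $v_A=K=0$. The existence of $u_A$, $\mathfrak f$ and $K$ will come out of the proof.

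### 1.2 The theorems

**Theorem 1.** *Fix $A$ and $M>1$. The following hold as $n\to\infty$, uniformly for $|x_n|,|y_n|\le M$.*

*(i) We have $f_n\sim\nu\kappa\, b_n/n^2$, and*
$$f_n^A(x)\sim u_A(x)f_n+\frac{\nu\,v_A(x)\,\mathfrak p(-x_n)}{n\,b_n}\qquad(x_n\to0),\tag{3}$$
$$f_n^A(x)\sim\nu\,\mathfrak f(x_n)/n\qquad(|x_n|\ge1/M).\tag{4}$$
*In the one-sided case, (3) holds throughout $0\le x_n\le M$.*

*(ii) Let $(n,x,y)$ be admissible. In the one-sided case assume also that $y\ge-M$ and $u_{-A}(-y)>0$. Then*
$$q_n^A(x,y)\sim f_n^A(x)\,u_{-A}(-y)\qquad(y_n\to0),\tag{5}$$
$$q_n^A(x,y)\sim u_A(x)f_n^{-A}(-y)+\frac{\nu\,v_A(x)K(y_n)}{b_n^2}\qquad(x_n\to0,\ |y_n|\ge1/M),\tag{6}$$
$$q_n^A(x,y)\sim\nu\,\mathfrak q(x_n,y_n)/b_n\qquad(|x_n|,|y_n|\ge1/M).\tag{7}$$
*If $x_n\to0$ and $y_n\to0$, then (6) holds with $K(y_n)$ replaced by $\mathfrak p(0)\rho_nu_{-A}(-y)$. No replacement is needed in the two-sided case, or when $L\equiv1$ and $y\to\infty$.*

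Theorem 1 and time reversal leave one region open. It is $x\to+\infty$, $y\to-\infty$ in the one-sided case, where $\mathfrak q$ vanishes. Put $\bar a(x)=a(x)+a(-x)$.

**Theorem 2 (tunnelling).** *In the one-sided case, let $\nu=1$, let $u_A$ and $u_{-A}$ be everywhere positive, and suppose that*
$$\sum_{i,j\ge1}\bar a(i)\,\bar a(j)\,p(-i-j)<\infty.\tag{8}$$
*Then $C_A=\lim_{x\to+\infty}u_A(x)$ exists in $(0,\infty)$. As $n\to\infty$, uniformly for $0<x_n,w_n\le M$,*
$$q_n^A(x,-w)\sim u_A(x)u_{-A}(w)f_n+\frac{u_A(x)\mathfrak f(w_n)+u_{-A}(w)\mathfrak f(x_n)}{n}\qquad(x_n\wedge w_n\to0),\tag{9}$$
$$q_n^A(x,-w)\sim C_A\,\mathfrak f(x_n+w_n)/n\qquad(x_n\wedge w_n\ge1/M).\tag{10}$$
*Here $\mathfrak f(\xi)=\xi\,\mathfrak p(-\xi)$ for $\xi>0$.*

### 1.3 Previous work and what is new

Kesten [K] treated fixed $x,y$, and found the asymptotics of $f_n$ for $\gamma=0$, $L\equiv1$. Belkin [Be] proved a weak limit theorem for the walk started at $0$ and conditioned to avoid a finite set. The uniform theorems are due to Uchiyama, who gave two proofs. (See also his later monograph [U23], which I have not consulted.)

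The first proof [U18] assumes $L\equiv1$. It inverts generating functions in time by repeated integration by parts in oscillatory integrals, with separate cases for $\alpha<3/2$, $\alpha=3/2$ and $\alpha>3/2$. Finite sets need a further martingale argument. Tunnelling uses Doney's local limit theorem for half-lines [D], a local large deviation bound, and results on ladder heights.

The second proof [U19] allows general $L$. It extends Belkin's theorem and localizes it by the method of Denisov and Wachtel [DW]. This gives the two-sided case and part of the one-sided case. The competition between the two terms in (3) and (6) is a separate theorem there, which goes through the fluctuation theory of the half-line. Finite sets are again a separate step.

We keep Belkin's use of characteristic functions and the path splitting of [DW], whose combination in this problem is due to [U19]. The simplifications are these.

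1. **Both terms come from one expansion.** Lemma 1(b) expands the resolvent one order beyond the potential kernel. It leads directly to a two-term limit theorem for the surviving walk (Proposition 3), so no half-line theory is needed.
2. **Finite sets and periods need no separate argument.** All regimes of Theorem 1 are read off from one bilinear formula, (22). Its coefficients are identified by comparing regimes.
3. **Tunnelling follows from the same formula**, applied to a large interval containing $A$.

### 1.4 Correspondence with [U18]

Take $L\equiv1$. Our time $1$ for $Y$ is time $c_\circ$ in [U18], and $\kappa=\kappa_{\alpha,\gamma}c_\circ^{1/\alpha}$. We have $u_{\{0\}}(x)=a(x)+\mathbf 1(x=0)$, and $v_{\{0\}}(x)=x_+$ in the one-sided case.

For $A=\{0\}$, Theorem 1 gives Theorems 1–5 of [U18]. For general $A$ and $\nu$ it gives Theorem 7 and Corollary 3.

By Lemma 1(c), condition (8) is equivalent to $E[X_-^{2\alpha-1}]<\infty$. So Theorem 2 gives Theorem 6 of [U18] and its extension to finite sets. Section 2 checks that our positivity hypotheses follow from those of [U18]. We do not reprove the supplementary Propositions 2.1–2.3 of that paper.

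Four details in the printed statements need correction, and Theorem 1 has the corrected form.

* The second line of Theorems 5 and 7(ii) is printed for bounded $y$ too. For fixed $y>0$, Lemma 5 gives $K(y_n)\sim\mathfrak p(0)\rho_n\,y^{\alpha-1}/(c_\circ\Gamma(\alpha))$, while the first line requires $\mathfrak p(0)\rho_nu_{-A}(-y)$. The two lines agree if the $K$-term is negligible, but otherwise they can conflict. For example, if $Ez^{X+1}=z+c_\circ(1-z)^\alpha$ with $c_\circ<1/\alpha$, then $a(x)=0$ for $x>0$ and $a(-1)=1/c_\circ$.
* The factor $f_A^0(n)$ in Theorem 7(i) should be our $f_n$, as it is in §2.4 of [U18].
* If $\nu>1$, then $P_x(\sigma_A=n)$ can vanish when $q_n^A(x,y)$ does not. So hitting probabilities must be summed over a period, as in $f_n^A$. The individual ones are given by (5) with $y\in A$.
* In the one-sided case $v_A(x)=x_++O(1)$. By Lemma 2 it may be replaced by the printed $x_+$, except at a fixed $x$ with $u_A(x)=0$. There, translation invariance rules out $x_+$ for general $A$.

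### 1.5 Tools and conventions

We use Lévy's continuity theorem, the continuity theorem for Laplace transforms of measures [F, XIII.1], and Potter's bounds and Karamata's theorem on sums [BGT, §1.5]. We also use two sets of classical facts.

* **The walk** ([F, XVII.5], [GK, §50]). We have $EX=0$, the walk is recurrent, and $b_n$ is regularly varying with index $\beta$. Since $\gamma\ge0$, $X$ is unbounded above. Uniformly over admissible triples, $b_np^n(y-x)=\nu\mathfrak p(y_n-x_n)+o(1)$. In particular $p^n\le C/b_n$.
* **The limit** ([Bt, Chapters II, VII, VIII]). The density $\mathfrak p$ is continuous and positive. With $\mathfrak u_\lambda=\int_0^\infty e^{-\lambda t}\mathfrak p_t\,dt$, we have $Ee^{-\lambda T_\xi}=\mathfrak u_\lambda(-\xi)/\mathfrak u_\lambda(0)$. In the one-sided case $Y$ jumps only upwards, $(T_\xi)_{\xi\ge0}$ has stationary independent increments, and Kendall's identity holds:
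$$\mathfrak f_t(\xi)=\xi\,\mathfrak p_t(-\xi)/t\qquad(\xi>0).\tag{11}$$

To prove a uniform asymptotic statement, it suffices to prove it along some subsequence of any given sequence $(n,x,y)$ with $n\to\infty$. So **in limits as $n\to\infty$ we assume that $x_n\to\xi$ and $y_n\to\eta$, and that each of $x,y$ is constant or tends to $+\infty$ or $-\infty$.** We pass to further subsequences freely.

We also use this elementary fact. If functions on grids of vanishing mesh converge along every convergent sequence of grid points, then the limit is continuous and the convergence is locally uniform.

We write $\sigma=\sigma_A$, and $\Rightarrow$ for weak convergence of finite measures.

## 2. The resolvent

For $0<s<1$ put $U_s(x)=\sum_{n\ge0}s^np^n(x)$ and $a_s(x)=U_s(0)-U_s(-x)$. Then
$$U_s(-x)=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{e^{ix\theta}}{1-s\phi}\,d\theta,\qquad a(x)=\lim_{s\uparrow1}a_s(x)=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{1-e^{ix\theta}}{1-\phi}\,d\theta .$$
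The last integral converges absolutely because $\alpha<2$, and the limit is dominated because $|1-s\phi|\ge s|1-\phi|$. By the Riemann–Lebesgue lemma, $a(x+1)-a(x)\to0$ as $|x|\to\infty$.

**Lemma 1.** *Fix $\lambda>0$ and let $s=e^{-\lambda/n}$.*

*(a) $\rho_nU_s(-x)\to\mathfrak u_\lambda(-\xi)$, and $\mathfrak u_\lambda(0)=\Gamma(1-\beta)\mathfrak p(0)\lambda^{\beta-1}$.*

*(b) There is a constant $D$, depending only on $\Psi$, such that if $x_n\to0$ then*
$$\rho_n\,a_s(x)=\rho_n\,a(x)+x_n\big(D\lambda^{2\beta-1}+o(1)\big).$$

*(c) As $x\to\pm\infty$, $a(x)=(a_\pm+o(1))|x|^{\alpha-1}/L(|x|)$. Both constants $a_\pm$ are positive in the two-sided case. In the one-sided case $a_+=0$ and $a_-=1/(c_\circ\Gamma(\alpha))$.*

*Proof.* Fix $1<\alpha'<\alpha<\alpha''<2$ and put $W(t)=|t|^{\alpha'}\wedge|t|^{\alpha''}$. By irreducibility, $\operatorname{Re}(1-\phi)>0$ for $0<|\theta|\le\pi$. So (1) and Potter's bounds give, for large $b$,
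$$\frac{b^\alpha}{L(b)}\operatorname{Re}\big(1-\phi(t/b)\big)\ge cW(t)\qquad(|t|\le\pi b).$$

Substitute $\theta=t/b_n$. Then $n(1-\phi)\to\Psi(t)$ and $n(1-s\phi)\to\lambda+\Psi(t)$, with moduli at least $cW$ and $c(1+W)$ respectively. Dominated convergence gives
$$\rho_nU_s(-x)\to\frac1{2\pi}\int_{\mathbb R}\frac{e^{i\xi t}}{\lambda+\Psi(t)}\,dt=\mathfrak u_\lambda(-\xi).$$
The value at $0$ follows from $\mathfrak p_t(0)=t^{-\beta}\mathfrak p(0)$.

Part (b) is trivial for $x=0$. For $x\neq0$, the same substitution gives
$$\frac{\rho_n(a_s(x)-a(x))}{x_n}=\frac1{2\pi}\int_{-\pi b_n}^{\pi b_n}\frac{e^{ix_nt}-1}{x_n}\,\frac{n(1-s)\,\phi}{n(1-s\phi)\;n(1-\phi)}\,dt\ \longrightarrow\ \frac1{2\pi}\int_{\mathbb R}\frac{it\lambda\,dt}{(\lambda+\Psi)\Psi}.$$
The majorant $C|t|/(W(1+W))$ is integrable at $0$ because $\alpha''<2$, and at infinity because $\alpha'>1$. By scaling, the limit has the form $D\lambda^{2\beta-1}$.

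For (c), substitute $\theta=t/|x|$ and use the majorant $C(1\wedge|t|)/W$. This gives
$$a_\pm=\frac1{2\pi}\int_{\mathbb R}\frac{1-e^{\pm it}}{\Psi(t)}\,dt=\frac{|\Gamma(1-\alpha)|}{\pi c_\circ}\sin\frac{\pi(\alpha\pm\gamma)}2.\qquad\square$$

We will use (c) in the form
$$\rho_na(x)=(a_\pm+o(1))\,|x_n|^{\alpha-1}L(b_n)/L(|x|)\qquad(x\to\pm\infty).\tag{12}$$

### First entrance into $A$

The identities in this subsection are classical (cf. [S, §30]). Put $G_s(x,y)=\sum_{n\ge0}s^nP_x(S_n=y,\sigma>n)$. Splitting at $\sigma$ gives
$$U_s(y-x)=G_s(x,y)+E_x[s^\sigma U_s(y-S_\sigma)].\tag{13}$$
Fix $z_0\in A$, so that $G_s(x,z_0)=\mathbf 1(x=z_0)$. Take $y=z_0$, multiply by $\rho_n$ and apply Lemma 1(a). We get $E_xe^{-\lambda\sigma/n}\to\mathfrak u_\lambda(-\xi)/\mathfrak u_\lambda(0)$, that is,
$$\sigma/n\to T_\xi\quad\text{in law under }P_x.\tag{14}$$

In terms of $a_s$, identity (13) reads
$$U_s(0)(1-E_xs^\sigma)=G_s(x,y)+a_s(x-y)-E_x[s^\sigma a_s(S_\sigma-y)].\tag{15}$$
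The left side does not depend on $y$, so neither does the limit of the right side as $s\uparrow1$. Let $|y|\to\infty$ in that limit. Since the increments of $a$ tend to $0$, we find that $u_A$ exists and
$$u_A(x)=g_A(x,y)+a(x-y)-E_xa(S_\sigma-y)\qquad\text{for all }y.\tag{16}$$
Taking $y=z_0$ gives $u_A=a+O(1)$ and $u_{\{0\}}(x)=a(x)+\mathbf 1(x=0)$.

Reversing and reflecting a path gives the duality
$$q_n^A(x,y)=q_n^{-A}(-y,-x).\tag{17}$$
For $z\in A$, summing over $n$ shows that as $|x|\to\infty$,
$$P_x(S_\sigma=z)=g_{-A}(-z,-x)\to u_{-A}(-z),\qquad\text{hence}\qquad\sum_{z\in A}u_{-A}(-z)=1.\tag{18}$$

### The size of the two terms

The Markov property gives $u_A(x)\ge p(z-x)u_A(z)$ for $z\notin A$. So $u_A(x)>0$ whenever the walk from $x$ can reach, avoiding $A$, a site where $u_A>0$. By Lemma 1(c), all far negative sites are of this kind, and in the two-sided case so are all far positive sites. Hence $u_A(x)>0$ in the following cases.

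* In the two-sided case, for all $x$: make one long upward jump.
* If $x\le\min A$: repeat a negative step.
* For all $x$, under the assumption of [U18, §2.4] that $g_A(x',y')>0$ whenever $|x'|,|y'|$ are large: start with a long upward jump. By (17), this assumption passes to $-A$.
* For all $x$, if $A=\{0\}$ and $p(-j)>0$ for some $j\ge2$: leave $j\mathbb Z$ in at most one step, then repeat the step $-j$.

**Lemma 2.** *Let $x_n\to0$. Put $\ell(x)=x-E_xS_\sigma$ and*
$$h=\rho_nu_A(x)+v_A(x)/b_n .$$
*Then $(1+|x|)/b_n=O(h)$ and $\ell(x)/b_n=v_A(x)/b_n+o(h)$. Moreover,*
$$(1+|x|)/b_n=o(\rho_nu_A(x))\tag{R}$$
*holds in the two-sided case. It also holds in the one-sided case if $x$ is bounded above and $u_A(x)>0$.*

*Proof.* If $x\to\pm\infty$ and $a_\pm>0$, then (R) follows from (12) and Potter's bounds, because $\alpha-1<1$. If $x$ is constant and $u_A(x)>0$, it follows from $n=o(b_n^2)$. Clearly (R) implies the first two assertions.

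The remaining cases are one-sided, and it suffices to show $\ell(x)\ge c(1+|x|)$. This is clear if $x\to+\infty$. So let $x$ be a fixed point of $Z=\{u_A=0\}$.

The set $Z$ is bounded below, and a walk started in $Z$ stays there before time $\sigma$. Since $EX=0$, optional stopping gives
$$\ell(z)=\lim_{k\to\infty}E_z[S_k;\sigma>k]\ge0\qquad(z\in Z).$$
Also $\ell(x)=\sum_{z\notin A}p(z-x)\ell(z)$. All terms are nonnegative, and some are positive because $X$ is unbounded above. $\square$

## 3. The surviving walk

Put $m=\lfloor n/3\rfloor$ and $\mu_n^x=P_x(S_m/b_n\in\cdot\,,\ \sigma>m)$.

**Proposition 3.** *There are finite measures $\mu_0,\mu_+$ on $\mathbb R$, depending only on $\Psi$, such that if $x_n\to0$ and $F$ is bounded and continuous, then*
$$\mu_n^x(F)=\rho_nu_A(x)\,\mu_0(F)+\frac{v_A(x)}{b_n}\,\mu_+(F)+o(h).\tag{19}$$
*Also $P_0(\sigma_{\{0\}}>n)\sim\kappa\rho_n/(1-\beta)$.*

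*Proof.* We may assume that $\rho_nu_A(x)/h\to\omega\in[0,1]$. By Lemma 2, $\ell(x)/(b_nh)\to1-\omega$.

*The lifetime.* Take $y=z_0$ and $s=e^{-\lambda/n}$ in (15). Since $a_s$ is bounded on $A-z_0$ uniformly in $s$, dropping the factor $s^\sigma$ on the right costs $O(1-E_xs^\sigma)$. Multiply by $\rho_n$, and use Lemma 1(a), Lemma 1(b) and (16):
$$(\mathfrak u_\lambda(0)+o(1))(1-E_xs^\sigma)=\rho_nu_A(x)+D\lambda^{2\beta-1}\frac{\ell(x)}{b_n}+o\Big(\frac{1+|x|}{b_n}\Big).$$
The error is $o(h)$ by Lemma 2. So the functions $r_n(t)=P_x(\sigma>nt)/h$ satisfy
$$\int_0^\infty e^{-\lambda t}r_n(t)\,dt=\frac{1-E_xs^\sigma}{\lambda h}\ \longrightarrow\ \frac{\omega\lambda^{-\beta}+(1-\omega)D\lambda^{\beta-1}}{\Gamma(1-\beta)\mathfrak p(0)} .$$
The limit is the Laplace transform of
$$r(t)=\omega\,\frac{\kappa}{1-\beta}\,t^{\beta-1}+(1-\omega)D't^{-\beta},$$
where $D'$ depends only on $\Psi$. By the continuity theorem, $\int_0^tr_n\to\int_0^tr$ for all $t$. Each $r_n$ is monotone, so $r_n\to r$ locally uniformly on $(0,\infty)$. By Scheffé's lemma, the convergence also holds in $L^1(0,1)$. The case $A=\{0\}$, $x=0$, $t=1$ is the last assertion of the proposition.

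*The position.* Fix $\theta$, and write $\vartheta=\theta/b_n$ and $\phi=\phi(\vartheta)$. The Markov property and summation by parts give
$$\begin{aligned}E_x[e^{i\vartheta S_m};\sigma>m]&=e^{i\vartheta x}\phi^m-E_x[e^{i\vartheta S_\sigma}\phi^{m-\sigma};\sigma\le m]\\
&=\Big\{(e^{i\vartheta x}-1)\phi^m-E_x[(e^{i\vartheta S_\sigma}-1)\phi^{m-\sigma};\sigma\le m]\Big\}\\
&\qquad+P_x(\sigma>m)-(1-\phi)\sum_{k=0}^{m-1}\phi^{m-1-k}P_x(\sigma>k).\end{aligned}$$
Here $\phi^k-e^{-k\Psi(\theta)/n}\to0$ uniformly for $k\le n$, and $\sigma/n\to0$ in probability by (14). So the expression in braces equals
$$i\theta e^{-\Psi(\theta)/3}\,\ell(x)/b_n+o\big((1+|x|)/b_n\big).$$
Therefore the Fourier transform of $\mu_n^x/h$ converges to
$$\chi_\omega(\theta)=(1-\omega)\,i\theta e^{-\Psi(\theta)/3}+r(\tfrac13)-\Psi(\theta)\int_0^{1/3}e^{-(1/3-t)\Psi(\theta)}r(t)\,dt .$$
This is continuous in $\theta$. By Lévy's theorem, $\mu_n^x/h$ converges weakly to a finite measure with transform $\chi_\omega$.

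Finally, $\chi_\omega=\omega\chi_1+(1-\omega)\chi_0$. The value $\omega=1$ occurs for $A=\{0\}$, $x=0$, so $\chi_1$ is the transform of a measure $\mu_0$. In the two-sided case $\omega$ is always $1$, and we set $\mu_+=0$.

In the one-sided case $a_+=0$. So (12) gives $\rho_na(x)=o(x_n)$ if $x_n\downarrow0$ slowly enough. Thus $\omega=0$ occurs too, and $\chi_0$ is the transform of a measure $\mu_+$. $\square$

## 4. Proof of Theorem 1

Cut the path at times $m$ and $n-m$, and reverse its last part by (17):
$$q_n^A(x,y)=\sum_{z,z'}P_x(S_m=z,\sigma_A>m)\;q^A_{n-2m}(z,-z')\;P_{-y}(S_m=z',\sigma_{-A}>m).\tag{20}$$
In particular,
$$q_n^A(x,y)\le Cb_n^{-1}P_x(\sigma_A>m)\,P_{-y}(\sigma_{-A}>m).\tag{21}$$

### 4.1 The middle factor

**Lemma 4.** *For all $\xi,\eta\in\mathbb R$, we have $b_nq_n^A(x,y)\to\nu\,\mathfrak q(\xi,\eta)$ along admissible triples. Consequently $\mathfrak q$ is bounded and continuous, and the convergence is locally uniform.*

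*Proof.* Start from
$$q_n^A(x,y)=p^n(y-x)-E_x[p^{n-\sigma}(y-S_\sigma);\sigma<n].$$
By the local limit theorem and (14), for all but countably many $\varepsilon\in(0,\frac12)$,
$$b_nE_x[p^{n-\sigma}(y-S_\sigma);\sigma\le(1-\varepsilon)n]\to\nu E[\mathfrak p_{1-T_\xi}(\eta);T_\xi\le1-\varepsilon].$$

When the endpoint lies in $A$, the last factor in (21) is $O(\rho_n)$ by (19). Hence $P_x(\sigma=k)\le C/k$ uniformly in $x$. So the range $(1-\varepsilon)n<\sigma<n$ contributes at most
$$\frac{Cb_n}{n}\sum_{1\le j\le\varepsilon n}\frac1{b_j}\le C'\varepsilon^{1-\beta}+o(1).$$
Let $\varepsilon\downarrow0$ and compare with (2). $\square$

### 4.2 One formula for all regimes

For $\xi\ne0$ define $\mu_\xi(d\zeta)=\mathfrak q_{1/3}(\xi,\zeta)\,d\zeta$. Lemma 4, scaling and the tightness of $S_m/b_n$ give $\mu_n^x\Rightarrow\mu_\xi$. In particular $\mu_\xi$ is weakly continuous in $\xi\ne0$.

To treat all $\xi$ together, put
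$$\begin{array}{lll}\Pi=\mu_\xi,&h=1&\text{if }\xi\ne0,\\[1mm] \Pi=\rho_nu_A(x)\,\mu_0+b_n^{-1}v_A(x)\,\mu_+,\quad&h\text{ as in Lemma 2}\quad&\text{if }\xi=0.\end{array}$$
In both cases $\mu_n^x/h$ and $\Pi/h$ converge weakly, along a subsequence, to the same finite measure. Define $\hat\Pi$ and $\hat h$ in the same way from $(-A,-y)$. Let
$$\langle\mu,\mu'\rangle=\iint\mathfrak q_{1/3}(\zeta,-\zeta')\,\mu(d\zeta)\,\mu'(d\zeta').$$
This form is symmetric, by (17) and Lemma 4.

Now multiply (20) by $b_n/(h\hat h)$. The outer factors form a weakly convergent product measure. The middle factor $b_nq^A_{n-2m}$ is uniformly bounded. If $(n,x,y)$ is admissible, so is every triple $(n-2m,z,-z')$ that carries mass. On these triples the middle factor converges locally uniformly to $\nu\mathfrak q_{1/3}$. Hence
$$\boxed{\,b_n\,q_n^A(x,y)=\nu\langle\Pi,\hat\Pi\rangle+o(h\hat h).\,}\tag{22}$$

For constant $y$, since $1/b_n=o(\rho_n)$, this becomes
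$$n\,q_n^A(x,y)=\nu\,u_{-A}(-y)\langle\Pi,\mu_0\rangle+o(h).\tag{23}$$
For each $y\in A$, exactly one of the times $n,\dots,n+\nu-1$ is admissible. Summing over $y\in A$ and using (18), we get
$$n\,f_n^A(x)=\nu\langle\Pi,\mu_0\rangle+o(h).\tag{24}$$

It remains to identify the coefficients and to check that they are positive.

**Lemma 5.** *For $\xi,\eta\ne0$,*
$$\langle\mu_0,\mu_0\rangle=\kappa,\qquad\langle\mu_\xi,\mu_0\rangle=\mathfrak f(\xi),\qquad\langle\mu_\xi,\mu_{-\eta}\rangle=\mathfrak q(\xi,\eta).$$
*In the one-sided case,*
$$\langle\mu_+,\mu_0\rangle=\mathfrak p(0),\qquad\langle\mu_+,\mu_{-\eta}\rangle=K(\eta),\qquad K(\eta)\sim\mathfrak p(0)\,a_-\eta^{\alpha-1}\quad(\eta\downarrow0).$$
*In particular $\mathfrak f$ and $K$ are continuous away from $0$.*

*Proof.* By (24), $f_n=(\nu\langle\mu_0,\mu_0\rangle+o(1))b_n/n^2$. By Proposition 3 and Karamata's theorem,
$$\sum_{k\ge n}f_k\sim\frac{\nu\kappa\rho_n}{1-\beta}\sim\nu\kappa\sum_{k\ge n}\frac{b_k}{k^2}.$$
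This gives the first value.

If $\xi\ne0$ and $k/n\to t>0$, then (24) gives $nf_k^A(x)\to\nu t^{-1}\langle\mu_{\xi t^{-\beta}},\mu_0\rangle$. Sum over $k/n$ in a compact interval and compare with (14). It follows that $t^{-1}\langle\mu_{\xi t^{-\beta}},\mu_0\rangle$ is the continuous density of $T_\xi$. This gives the second value. The third follows by comparing (22) with Lemma 4.

Now take the one-sided case and $A=\{0\}$. Given $F$ and $\varepsilon>0$, there is $\delta>0$ such that the error in (19) is at most $\varepsilon(\rho_nu_A(x)+x_+/b_n)$ whenever $|x_n|<\delta$ and $n>1/\delta$. Let $x_n$ tend to a nonzero limit in $(-\delta,\delta)$ and use (12). We obtain
$$\xi^{-1}\mu_\xi\Rightarrow\mu_+,\qquad\xi^{1-\alpha}\mu_{-\xi}\Rightarrow a_-\mu_0\qquad(\xi\downarrow0).$$
The first limit gives $\langle\mu_+,\mu_0\rangle=\lim\mathfrak f(\xi)/\xi=\mathfrak p(0)$, by (11). It also gives $\langle\mu_+,\mu_{-\eta}\rangle=\lim\mathfrak q(\xi,\eta)/\xi=K(\eta)$. The second limit then gives the asymptotics of $K$. $\square$

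**Lemma 6.** *Let $\xi,\eta\ne0$. Then $\mathfrak f(\xi)>0$. Also $\mathfrak q_t(\xi,\eta)>0$ for all $t>0$, except in the one-sided case with $\eta<0<\xi$. In the one-sided case, $K(\eta)>0$ for $\eta>0$.*

*Proof.* By continuity and the Chapman–Kolmogorov equation, positivity of $\mathfrak q_t(\xi,\zeta)$ and $\mathfrak q_{t'}(\zeta,\eta)$ implies that of $\mathfrak q_{t+t'}(\xi,\eta)$.

Since $e^{-\Psi}$ has an integrable derivative, $|\zeta|\mathfrak p(\zeta)$ is bounded. By scaling, $\mathfrak p_t(\eta)\le C/|\eta|$ for all $t$. So (2) gives
$$\mathfrak q_t(\xi,\eta)\ge\mathfrak p_t(\eta-\xi)-C/|\eta|.$$
If $\xi\eta>0$, go from $\xi$ to $\eta$ in $N$ equal steps, each of duration $t/N$. Since $\beta<1$,
$$\mathfrak p_{t/N}\big((\eta-\xi)/N\big)=(N/t)^\beta\,\mathfrak p\big(O(N^{\beta-1})\big)\to\infty.$$
For large $N$ every step has positive $\mathfrak q_{t/N}$, so $\mathfrak q_t(\xi,\eta)>0$.

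The process can jump upwards over the origin, so $\mathfrak q_t(\xi',\eta')>0$ for some $t$ and some $\xi'<0<\eta'$. By scaling, $t$ may be taken arbitrarily small. Combining this with the previous case covers all $\xi<0<\eta$. In the two-sided case the same argument works downwards.

Since $\mathfrak q_t(0,\cdot)=0$ and $\langle\mu_0,\mu_0\rangle>0$, the measure $\mu_0$ charges $\mathbb R\setminus\{0\}$. In the one-sided case so does $\mu_+$, because $\langle\mu_+,\mu_0\rangle>0$. Each therefore has positive pairing with any measure that charges $(-\infty,0)$. By Lemma 5 this proves the claims about $\mathfrak f$ and $K$, except for $\mathfrak f(\xi)$ with $\xi>0$ in the one-sided case. That case follows from (11). $\square$

### 4.3 Conclusion

*Part (i).* By Lemma 5, $\langle\Pi,\mu_0\rangle$ equals $\kappa\rho_nu_A(x)+\mathfrak p(0)v_A(x)/b_n$ if $\xi=0$, and $\mathfrak f(\xi)$ otherwise. In both cases it is at least $ch$ for some $c>0$. So (24) gives the asymptotics of $f_n$, together with (3) and (4).

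In the one-sided case with $\xi>0$, we have $\rho_nu_A(x)\to0$ and $v_A(x)/b_n\to\xi$. So (3) and (4) agree there, by (11).

*Part (ii).* Lemmas 4 and 6 give (7).

If $\xi=0\ne\eta$, then (22) reads
$$b_nq_n^A(x,y)/\nu=\rho_nu_A(x)\,\mathfrak f(-\eta)+b_n^{-1}v_A(x)K(\eta)+o(h).$$
The main term is at least $ch$ by Lemma 6. Together with (4) for $-A$, this gives (6).

If $\eta=0$, then (R) holds for $(-A,-y)$. So $\hat h\sim\rho_nu_{-A}(-y)$ and $\hat\Pi/\hat h\Rightarrow\mu_0$. Comparing (22) with (24) gives (5).

If $\xi=\eta=0$, insert (3) into (5), and note that $f_n^{-A}(-y)\sim u_{-A}(-y)f_n$ by (3) and (R). This gives (6) with $\mathfrak p(0)\rho_nu_{-A}(-y)$ in place of $K(y_n)$. In the two-sided case that term is absent. In the one-sided case with $L\equiv1$ and $y\to\infty$, both expressions are asymptotic to $\mathfrak p(0)a_-y_n^{\alpha-1}$, by (12) and Lemma 5. $\blacksquare$

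## 5. Proof of Theorem 2

We surround $A$ by a large interval $B$. Paths that jump over $B$ turn out to be negligible. Every other path splits at a point of $B$ into two pieces, each covered by (23).

Let $B=\{-R,\dots,R\}\supset A$, so that $-B=B$, and put
$$\varepsilon_R=\sum_{i,j>R}\bar a(i)\bar a(j)p(-i-j).$$
By (8), $\varepsilon_R\to0$ as $R\to\infty$.

**Step 1: the constant $C_A$.** By (16), $g_{\{0\}}(y,y)=\bar a(y)$ for $y\ne0$. With (17), this gives $g_{\{0\}}(x,y)\le\bar a(x)\wedge\bar a(y)$ for $x,y\neq0$.

Let $\tau$ be the first entrance time into $(-\infty,R]$. Decomposing according to the last step gives, for $x>R$,
$$E_x[\bar a(S_\tau);S_\tau<-R]\le\sum_{i,j>R}g_{\{0\}}(x,i)\,p(-i-j)\,\bar a(j)\le\varepsilon_R.\tag{25}$$
Hence $g_B(x,y)\le\varepsilon_R$ for $x>R$ and $y<-R$. Now use
$$g_A(x,y)=g_B(x,y)+\sum_{z\in B\setminus A}P_x(S_{\sigma_B}=z)\,g_A(z,y).$$
Let $y\to-\infty$ and then $x\to+\infty$. By (18), all limit points of $u_A(x)$ lie in $[C_{A,R},\,C_{A,R}+\varepsilon_R]$, where
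$$C_{A,R}=\sum_{z\in B\setminus A}u_B(-z)\,u_A(z).$$
So $C_A$ exists and is finite, for every finite nonempty $A$. Moreover $C_{A,R}\to C_A$ as $R\to\infty$, and $C_B\le\varepsilon_R$.

In particular $a$ has a finite limit at $+\infty$. By (16), $g_A(x,y)\to C_A$ as $x\to+\infty$ and $y\to-\infty$ jointly. Hence $C_{-A}=C_A$ by (17).

For $z\notin A$, the strong Markov property gives $g_A(x,y)g_A(z,z)\ge g_A(x,z)g_A(z,y)$. In the limit,
$$C_A\,g_A(z,z)\ge u_{-A}(-z)u_A(z)>0 .$$
So $C_A>0$.

If $w$ is constant, (9) now follows from (5) and (3), since terms of order $1/(nb_n)$ are $o(f_n)$. The case of constant $x$ follows by (17).

From now on let $x,w\to\infty$, with $x_n\to\xi\ge0$ and $w_n\to\eta\ge0$. After a translation we may assume $0\in A$. Put
$$\Delta=(\rho_n+x_n+w_n)/n .$$
By (11), this is the order of the right side of (9) or (10), whichever applies.

**Step 2: paths that avoid $B$.** For $z\ne0$ and $s=e^{-1/k}$, identity (15) gives
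$$(1-e^{-1})P_z(\sigma_{\{0\}}>k)\le a_s(z)/U_s(0)\le C\rho_ka_s(z).$$
The majorants in the proof of Lemma 1 give, for all $z\ne0$ and large $k$,
$$a_s(z)\le C\bar a(z),\qquad\rho_k|a_s(z)-a(z)|\le C|z|/b_k .$$
Use the first bound at $z$, and the second at $w$, where $a$ is bounded. Then (21) gives
$$q_k^{\{0\}}(z,-w)\le C\,\bar a(z)\,(\rho_k+w/b_k)/k\qquad(z\neq0,\ w>0,\ k\text{ large}).\tag{26}$$

Consider an $n$-step path from $x$ to $-w$ that avoids $B$. At time $\lfloor n/2\rfloor$ it is below $-R$ or above $R$. So either the path or its reversed reflection, which goes from $w$ to $-x$, satisfies $\tau\le\lceil n/2\rceil$ and $S_\tau<-R$. Apply the Markov property at $\tau$, then (26) and (25):
$$q_n^B(x,-w)\le C\varepsilon_R\Delta,\tag{27}$$
where $C$ does not depend on $R$.

**Step 3: paths that visit $B$.** Splitting at the first visit gives
$$q_n^A(x,-w)-q_n^B(x,-w)=\sum_{z\in B\setminus A}\ \sum_{k=1}^{n-1}I_kJ_{n-k},\qquad I_k=q_k^B(x,z),\quad J_k=q_k^A(z,-w).$$
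Fix $R$ and $z$. By (23), (17), Lemma 5 and (11), uniformly for $k/n$ in compact subsets of $(0,\infty)$,
$$\begin{aligned}I_k&=u_B(-z)\big[C_Bf_k+\mathfrak f_{k/n}(x_n)/n\big]+o(\Delta),\\ J_k&=u_A(z)\big[C_Af_k+\mathfrak f_{k/n}(w_n)/n\big]+o(\Delta).\end{aligned}\tag{28}$$

The total masses satisfy $\sum_kI_k\to u_B(-z)$, by (18), and $\sum_kJ_k=g_A(z,-w)\to u_A(z)$. Moreover,
$$\sum_kI_k\delta_{k/n}\Rightarrow u_B(-z)P(T_\xi\in\cdot),\qquad\sum_kJ_k\delta_{k/n}\Rightarrow u_A(z)P(T_\eta\in\cdot).\tag{29}$$
For $\xi>0$, the first limit follows from (28) and the convergence of the total mass. For $\xi=0$, it holds because (26) and (17) give $\sum_{k\ge\delta n}I_k=O(\rho_n+x_n)\to0$ for each $\delta>0$. The second limit is proved in the same way.

Split $\sum_kI_kJ_{n-k}$ at $k=n/2$. In each half, apply (28) to the factor with the larger index and (29) to the other.

* If $\xi,\eta>0$, then
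$$n\sum_kI_kJ_{n-k}\to u_B(-z)u_A(z)\int_0^1\mathfrak f_t(\xi)\mathfrak f_{1-t}(\eta)\,dt=u_B(-z)u_A(z)\,\mathfrak f(\xi+\eta).$$
* If $\xi=0$, the half $k\le n/2$ equals $u_B(-z)J_n+o(\Delta)$. The other half equals $u_A(z)I_n+o(\Delta)$. When $\eta=0$ this holds for the same reason, and when $\eta>0$ both that half and $I_n$ are $o(\Delta)$. The case $\eta=0<\xi$ is symmetric.

Put $N=\mathfrak f(x_n+w_n)/n$ in the first case and $N=(\mathfrak f(x_n)+\mathfrak f(w_n))/n$ in the second. In the first case $f_n=o(\Delta)$. So in both cases, summing over $z$ and adding (27) gives
$$q_n^A(x,-w)=C_{A,R}\big[(C_A+C_B)f_n+N\big]+O(\varepsilon_R\Delta)+o(\Delta).$$
Let $n\to\infty$ and then $R\to\infty$. We obtain
$$q_n^A(x,-w)=C_A\,(C_Af_n+N)+o(\Delta).$$
Since $u_A(x)$ and $u_{-A}(w)$ both tend to $C_A>0$, this proves (9) and (10). $\blacksquare$
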